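# Strongly minimal sets and Zilber's trichotomy in differentially closed fields of positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly minimal set interpretable in a differentially closed field of characteristic $p>0$ is geometrically trivial and is, up to finitely many points, a finite cover of a set with no structure. Every nontrivial minimal type comes from the underlying separably closed field, and Zilber's dichotomy holds for all minimal types of finite transcendence degree. The proof also gives a direct jet-space proof of Hrushovski's dichotomy for thin minimal types in separably closed fields, removing the separability hypothesis from the method of Pillay and Ziegler.

## 1. Introduction

Let $\mathbb U$ be a monster model of $\mathrm{DCF}_p$, the theory of differentially closed fields of characteristic $p>0$ with one derivation $\partial$. Its field of constants is $C=\mathbb U^p$. The subfield $k=\bigcap_n\mathbb U^{p^n}$ is type-definable and algebraically closed.

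### Previous work

In characteristic zero, Hrushovski and Sokolović [HS] showed that a strongly minimal set is nonorthogonal to the constants, nonorthogonal to a Manin kernel, or trivial. It was long asked whether the trivial ones are $\aleph_0$-categorical. Freitag and Scanlon [FS] showed that they need not be.

The theory $\mathrm{DCF}_p$ was developed by Wood [Wo] and proved stable by Shelah [Sh]. Kowalski, León Sánchez and Martin-Pizarro [KLM] recently described its forking relation. They also proved that the nonzero solutions of $x'=x^{p^n+1}$, for $n\ge1$, form a strongly minimal set with no induced structure. To my knowledge, no general theorem on the geometry of strongly minimal sets in $\mathrm{DCF}_p$ was known.

For separably closed fields of finite imperfection degree, Hrushovski [H] proved that a thin minimal type is locally modular or nonorthogonal to $k$. This is the main input to his proof of the Mordell–Lang conjecture in characteristic $p$. Delon [D] extended it to all minimal types. Both proofs rest on Zariski geometries [HZ]. Pillay and Ziegler [PZ] gave a direct proof using jets, but only under the separability hypothesis of being "very thin". Whether their approach can be made to work in general in characteristic $p$ is recorded as open in [BBP, §1].

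### Results

**Theorem A.** *Let $X$ be a strongly minimal set definable with parameters in $\mathbb U^{\rm eq}$. Then $X$ is geometrically trivial. Moreover, there is a definable finite-to-one map from a cofinite subset of $X$ onto a set $Y$ such that every definable subset of every $Y^n$ is definable from equality and parameters.*

Thus the behaviour found in [KLM] for one family of equations is universal. There is no strongly minimal analogue of the constants, of Manin kernels, or of the $j$-function.

**Corollary.** *No infinite group of finite Morley rank is interpretable in $\mathrm{DCF}_p$.*

Throughout, a *model* is a small $\aleph_1$-saturated elementary substructure. Let $K$ be a model, $a$ a finite tuple and $L=\operatorname{dcl}(Ka)$. Call $\operatorname{tp}(a/K)$ *thin* if $\operatorname{trdeg}(L/K)<\infty$, and *relatively perfect* if $L=KL^p$.

**Theorem B.** *Let $q$ be a minimal type of $\mathrm{DCF}_p$ over a model.*

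1. *If $q$ is not relatively perfect, it is trivial.*
2. *If $q$ is relatively perfect, it is equivalent to a complete type of the pure field, and the derivation induces no additional structure on its realizations.*
3. *If $q$ is thin, it is locally modular or nonorthogonal to $k$.*

Part (3) comes from a canonical base theorem that also holds in the theories $\mathrm{SCF}_{p,e}$ of separably closed fields.

**Theorem C.** *Work in $\mathrm{DCF}_p$ or in $\mathrm{SCF}_{p,e}$, where $1\le e\le\infty$. Let $K\subseteq F$ be models. Suppose that $\operatorname{tp}(x/K)$ is thin and relatively perfect and that $U(x/F)=1$. Then*
$$\operatorname{Cb}(x/F)\subseteq\operatorname{acl}^{\rm eq}(M\cup k)\quad\text{for every model }M\supseteq Kx.$$
*Consequently, every thin minimal type of $\mathrm{SCF}_{p,e}$ is locally modular or nonorthogonal to $k$.*

For finite $e$ the last sentence is Hrushovski's theorem. The proof here uses only field theory, linear algebra and basic stability theory.

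Section 8 determines which equations $x'=f(x)$ over $\overline{\mathbb F}_p$ are strongly minimal and gives strongly minimal sets of every order.

One case of the dichotomy is not settled here: relatively perfect minimal types of infinite transcendence degree. Theorem B(2) reduces it to the pure theory $\mathrm{SCF}_{p,\infty}$. Such types never lie in a strongly minimal set.

## 2. Preliminaries

Tuples are finite and real unless stated otherwise. Juxtaposition of fields denotes the compositum, and $\downarrow$ denotes forking independence. A subfield of $\mathbb U$ is *closed* if it is definably closed. A minimal type is a stationary type of $U$-rank one. It is *trivial* if pairwise independent realizations are independent. We use [P] for geometric stability theory.

**Fact 2.1** ([Wo]; see [KLM, §2]). A subfield $K$ is closed if and only if it is a differential subfield with field of constants $K^p$. Equivalently, it is a differential subfield and $\mathbb U/K$ is separable. In this case $\operatorname{acl}(K)=K^{\rm sep}$, and every small differential field extension of $K$ embeds in $\mathbb U$ over $K$.

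Differential isomorphisms between closed fields are elementary. The theory eliminates quantifiers after adding the function $r$ with $r(u)=u^{1/p}$ if $u'=0$, and $r(u)=0$ otherwise.

**Fact 2.2** ([Sh], [KLM, §3]). Let $K\subseteq L,F$ be closed.

- (a) If $L\downarrow_KF$, then $L$ and $F$ are algebraically independent over $K$.
- (b) If they are algebraically independent over $K$ and $LF$ is closed, then $L\downarrow_KF$.
- (c) If they are algebraically independent over a model $K$, then they are linearly disjoint over $K$ and $LF$ is closed.
- (d) Types over algebraically closed sets of real elements are stationary.

The derivation acts on Kähler differentials by $\partial(f\,dg)=f'\,dg+f\,dg'$. We write $K[\partial]$ for the ring of linear differential operators. An element of a $K[\partial]$-module is *horizontal* if $\partial$ kills it.

**Lemma 2.3.** *Let $K$ be a model or $\mathbb U$.*

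- (a) *Every finite-dimensional $K[\partial]$-module has a horizontal basis.*
- (b) *The module $K$ is injective. Every finitely generated module is the direct sum of a finite-dimensional module and a free module.*
- (c) *Let $L\supseteq K$ be closed, $y\in L$ and $0\ne D\in K[\partial]$. If $Dy\in KL^p$, then $y\in KL^p$.*

*Proof.* By existential closedness, linear systems have fundamental matrices in $K$ and inhomogeneous linear equations have solutions in $K$. This gives (a) and shows that $K$ is divisible. Since $K[\partial]$ is a left and right principal ideal domain, (b) follows.

For (c), the field $KL^p$ is the $K$-span of the constants of $L$. So $y$ lies in a finite-dimensional submodule of $L$, which is spanned by constants by (a). ∎

**Lemma 2.4.** *Let $K\subseteq N$ be subfields of $\mathbb U$, with $K$ closed.*

- (a) *If $N=KN^p$, then $N$ is closed.*
- (b) *If $N$ is closed, then $N\cap KC=KN^p$.*
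- (c) *The field $N^\flat=\bigcap_mKN^{p^m}$ satisfies $N^\flat=K(N^\flat)^p$. If $K$ is a model and $N/K$ is finitely generated, then $N^\flat=K$.*
- (d) *Let $K\subseteq F$ be models and $a\downarrow_KF$. If $N$ is closed, $F\subseteq N\subseteq FC$ and $a\in\operatorname{acl}(N)$, then $\operatorname{tp}(a/K)$ is relatively perfect.*

*Proof.* (a) The field $KN^p$ is differential. A $p$-basis of $K$ is a $p$-basis of $N$ that stays $p$-independent in $\mathbb U$. So $\mathbb U/N$ is separable.

(b) The fields $N$ and $C$ are linearly disjoint over $N^p$.

(c) Expand $u\in N^\flat$ in a basis of $K/K^p$, using $KC=K\otimes_{K^p}C$. Since $KN^{p^{m+1}}=K\otimes_{K^p}(KN^{p^m})^p$, the coefficients lie in $(KN^{p^m})^p$ for every $m$. Hence they lie in $(N^\flat)^p$. In the finitely generated case, $N^\flat/K$ is finitely generated and $\Omega_{N^\flat/K}=0$. So this extension is separable algebraic, hence trivial.

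(d) Since $\mathbb U/FC$ is purely inseparable, $N^{\rm sep}\subseteq FC$. Put $L=\operatorname{dcl}(Ka)$. The field $FL$ is closed and lies in $FC$, so $\Omega_{FL/F}=0$ by (b). Linear disjointness gives $\Omega_{FL/F}=FL\otimes_L\Omega_{L/K}$. Thus $\Omega_{L/K}=0$, that is, $L=KL^p$. ∎

## 3. Ranked elements

A set is *ranked* over $K$ if every finite tuple from it has ordinal $U$-rank over $K$. This property is preserved by unions, by definable closure and by enlarging $K$. The next lemma uses the free adjunction of $p$-th roots, as in [KLM].

**Lemma 3.1.** *Let $K$ be closed.*

- (a) *An element differentially transcendental over $K$ is not ranked over $K$.*
- (b) *If a small differential subfield $E\supseteq K$ is not closed, then its image under some differential $K$-embedding into $\mathbb U$ is not ranked over $K$.*

*Proof.* (a) Differentially independent elements generate a closed field over $K$ [Ko, II.9, Corollary 5]. So all differential transcendentals over $K$ have the same type $g$, and differentially independent elements $y,z$ satisfy $y\downarrow_Kz$.

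The element $w=y+z^p$ realizes $g$. It forks with $y$, since $w'=y'$, and it is interdefinable with $z$ over $Ky$. So the forking extension $\operatorname{tp}(w/Ky)$ of $g$ has the same rank as $g$. Hence $U(g)=\infty$.

(b) Choose a constant $c\in E\setminus E^p$. Extend $\partial$ to $E(c^{1/p})(y_1,y_2,\dots)$, where the $y_i$ are indeterminates, by $\partial c^{1/p}=y_1$ and $\partial y_i=y_{i+1}$. Embed this field in $\mathbb U$ over $K$. The image of $y_1$ is definable over the image of $E$, and (a) applies. ∎

**Lemma 3.2.** *Let $K\subseteq L,F$ be closed, with $L$ ranked over $K$.*

- (a) *The field $LF$ is closed.*
- (b) *Every finite subset of $L$ lies in a differential subfield of $L$ that is finitely generated over $K$ as a field.*

*Proof.* (a) Let $\sigma:LF\to\mathbb U$ be a differential $F$-embedding. Its restriction to $L$ is elementary, so $\sigma L$ is ranked over $K$. Hence $\sigma(LF)$ is ranked over $F$. Apply Lemma 3.1(b).

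(b) It suffices to treat one element $b$. By Lemma 3.1(a), some field $E=K(b,\dots,b^{(n)})$ has transcendence degree at most $n$ over $K$. As $E/K$ is separable, $db,\dots,db^{(n)}$ are linearly dependent in $\Omega_{E/K}$. So for some $j\le n$,
$$b^{(j)}\in KE^p(b,\dots,b^{(j-1)}).$$
The field on the right is differential, finitely generated over $K$, and contains $b$. ∎

**Lemma 3.3.** *Let $K$ be a model and $X\subseteq\mathbb U^n$ a $K$-definable set whose elements are all ranked over $K$. For $a\in X$, the field $\operatorname{dcl}(Ka)$ is finitely generated over $K$. In particular, if $\operatorname{tp}(a/K)$ is nonalgebraic, it is not relatively perfect.*

*Proof.* Define $X$ by a quantifier-free formula in the language with $r$. Let $E\subseteq\operatorname{dcl}(Ka)$ be the differential field generated over $K$ by $a$ and the values at $a$ of all subterms of this formula.

The graph of $r$ is quantifier-free definable in the language of differential rings. So every differential $K$-embedding $\sigma:E\to\mathbb U$ commutes with evaluation of these subterms. It follows that $\sigma a\in X$, and that $\sigma E\subseteq\operatorname{dcl}(K\sigma a)$ is ranked. By Lemma 3.1(b), $E$ is closed, so $E=\operatorname{dcl}(Ka)$.

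By Lemma 3.2(b), $E/K$ is finitely generated. It is separable, so $\dim\Omega_{E/K}=\operatorname{trdeg}(E/K)$. This gives the last assertion. ∎

Although $\mathrm{DCF}_p$ does not eliminate imaginaries, it eliminates those of rank one over models.

**Lemma 3.4.** *If $K$ is a model, $e\in\mathbb U^{\rm eq}$ and $U(e/K)=1$, then $e$ is interdefinable over $K$ with a real tuple.*

*Proof.* Choose a real tuple $a$ with $e\in\operatorname{dcl}^{\rm eq}(a)$. Choose a model $F\supseteq K$ with $e\in F^{\rm eq}$ and $a\downarrow_{Ke}F$. Then $a$ forks with $F$ over $K$.

By Fact 2.2, the algebraic locus over $F$ of some tuple $x$ from $\operatorname{dcl}(Ka)$ is not defined over $K$. Its field of definition is definable over $\operatorname{Cb}(x/F)\subseteq\operatorname{acl}^{\rm eq}(Ke)$. So there is a real element $c\in\operatorname{acl}(Ke)\setminus K$. It is interalgebraic with $e$ over $K$.

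By Fact 2.2(d), the type of $e$ over the real set $\operatorname{acl}(Kc)$ is stationary. It is also algebraic. Thus $e\in\operatorname{dcl}^{\rm eq}(Kb)$ for a real tuple $b$ algebraic over $Ke$. Symmetric functions code the finite set of $Ke$-conjugates of $b$ by a real tuple. This tuple is interdefinable with $e$ over $K$. ∎

## 4. Canonical bases

Let $K\subseteq E,F$ be subfields of $\mathbb U$. Write $\operatorname{Def}(E/F)$ for the field generated over $K$ by the coefficients $c_i\in F$ of all relations
$$w_0=\sum_{i=1}^s c_iw_i,\qquad w_0,\dots,w_s\in E,\quad w_1,\dots,w_s\text{ linearly independent over }F.\tag{1}$$
Put $F_0=\operatorname{Def}(E/F)$. A maximal $F$-linearly independent subset of $E$ is an $F_0$-basis of the ring $F_0[E]$. So $EF_0$ and $F$ are linearly disjoint over $F_0$.

The following is the jet principle of [PZ], with Frobenius neighbourhoods in place of jets. It requires no finite generation.

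**Lemma 4.1.** *Suppose $\bigcap_mFE^{p^m}=F$. Let*
$$I_m=\ker\bigl(E\otimes_{KE^{p^m}}\mathbb U\longrightarrow FE\otimes_{FE^{p^m}}\mathbb U\bigr).$$
*Let $N\supseteq E$ be a subfield of $\mathbb U$ such that every $I_m$ is spanned over $\mathbb U$ by vectors in $E\otimes_{KE^{p^m}}N$. Then $\operatorname{Def}(E/F)\subseteq N$.*

*Proof.* Consider a relation (1), and put $F_m=FE^{p^m}$. The $F_m$-linear relations among $w_1,\dots,w_s$ span a subspace of $\mathbb U^s$. These subspaces decrease with $m$, so they stabilize.

The reduced echelon basis of the stable subspace consists of relations with entries in every $F_m$, hence in $F$. So that subspace is zero. Fix $m$ such that $w_1,\dots,w_s$ are linearly independent over $F_m$.

Then $(c_i)$ is the unique solution in $\mathbb U^s$ of
$$w_0\otimes1-\sum_i w_i\otimes c_i\in I_m.$$
This linear system is defined over $N$, so each $c_i$ lies in $N$. ∎

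### 4.1 Arbitrary ranked types

**Proposition 4.2.** *Let $K\subseteq F$ be models, let $L\supseteq K$ be closed and ranked over $K$, and put $F_0=\operatorname{Def}(L/F)$. Then $F_0$ is closed and ranked over $K$, and $L\downarrow_{F_0}F$. Moreover, $F_0\subseteq MC$ for every model $M\supseteq L$.*

*Proof.* Let $(L_j)_{j\ge1}$ be a Morley sequence in $\operatorname{tp}(L/F)$. The compositum $N$ of the $L_j$ is ranked over $K$, and is closed by Lemma 3.2(a).

The fields $FL_j$ are linearly disjoint over $F$. Given (1), let $w_{ij}\in L_j$ be the copy of $w_i$. The matrix $(w_{ij})_{1\le i,j\le s}$ is invertible, because the products in its determinant are linearly independent over $F$. Cramer's rule gives $F_0\subseteq N$.

Products of $F_0$-bases of the rings $F_0[L_j]$ are linearly independent over $F$. So $N$ and $F$ are linearly disjoint over $F_0$, and $F_0=N\cap F$ is closed and ranked. The fields $LF_0$ and $LF$ are closed by Lemma 3.2(a). Hence $L\downarrow_{F_0}F$ by Fact 2.2(b).

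For the last assertion, by Lemma 3.2(b) it suffices to prove $\operatorname{Def}(E/F)\subseteq MC$ when $E\subseteq L$ is differential and finitely generated over $K$. Lemma 2.4(c) gives $\bigcap_mFE^{p^m}=F$.

The finite-dimensional $M[\partial]$-module $E\otimes_{KE^{p^m}}M$ has a horizontal basis. The kernel $I_m$ is a $\mathbb U[\partial]$-module, so it is spanned by horizontal vectors. Their coordinates in that basis are constants. Thus Lemma 4.1 applies with the field $MC$. ∎

### 4.2 Thin relatively perfect types

This subsection applies equally to $\mathrm{SCF}_{p,e}$. There a field containing a model is closed exactly when $\mathbb U$ is separable over it. For such fields, the description of $\operatorname{acl}$, Fact 2.2(b) and Lemma 2.4(a),(c) remain true [D, Sr].

Let $K$ be a model. For a subfield $N\supseteq K$, put $N_{(n)}=N\cap\mathbb U^{p^n}$. Call $N$ *$n$-split over $K$* if $N=KN_{(n)}$. Since $\mathbb U/K$ is separable, this means
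$$N=K\otimes_{K^{p^n}}N_{(n)}.\tag{2}$$
An $(n+1)$-split field is $n$-split.

Let $\operatorname{tp}(x/K)$ be relatively perfect and $L=\operatorname{dcl}(Kx)$. Then $L=KL^{p^n}$ for all $n$. Expand the entries of $x$ in a basis of $K/K^{p^n}$, with coefficients in $L^{p^n}$. Let $E_n$ be the field generated over $K$ by these finitely many coefficients.

By (2), $E_n$ is the smallest $n$-split field containing $x$. Hence $E_n\subseteq E_{n+1}$. We call
$$E=\bigcup_nE_n\subseteq L$$
the *hull* of $x$ over $K$. It is $n$-split for every $n$. In the language of [PZ], it is the field generated by the Hasse derivatives of $x$.

If $F\supseteq K$ is a model, the hull of $x$ over $F$ is $FE$, because a basis of $K/K^{p^n}$ extends to a basis of $F/F^{p^n}$.

The extension $L/E$ is purely inseparable. To see this, let $L_n$ be the field of $p^n$-th roots of elements of $(E_n)_{(n)}$. By (2),
$$(E_n)_{(n)}\subseteq(E_{n+1})_{(n)}=K^{p^n}(E_{n+1})_{(n+1)}.$$
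So $L_n\subseteq KL_{n+1}^p$. By Lemma 2.4(a), $\bigcup_nL_n$ is closed. It contains $K(x)$, and therefore contains $L$.

The hull need not be separable over any of its finitely generated subextensions. The next lemma replaces that hypothesis.

**Lemma 4.3.** *If $U(x/K)=1$, then $\bigcap_mKE^{p^m}=K$.*

*Proof.* We first show that $x$ is not contained in $KE^p$. Otherwise $x$ lies in $KE_n^p$ for some $n$. This field is $(n+1)$-split, so
$$E_n\subseteq E_{n+1}\subseteq KE_n^p.$$
As $E_n/K$ is finitely generated, it is then separable algebraic. So $E_n=K$, a contradiction.

The field $E^\flat=\bigcap_mKE^{p^m}$ is closed by Lemma 2.4. Suppose $u\in E^\flat\setminus K$. Since $u\in\operatorname{dcl}(Kx)$ and $U(x/K)=1$, we have $x\in\operatorname{acl}(Ku)\subseteq(E^\flat)^{\rm sep}$. So $x$ is both separable and purely inseparable over $KE^p$. This contradicts the first paragraph. ∎

*Proof of the canonical base assertion in Theorem C.* Let $E$ be the hull of $x$ over $K$, so $E\subseteq M$. Lemma 4.3, applied over $F$, gives $\bigcap_mFE^{p^m}=F$.

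Fix $m$ and put $E'=KE^{p^m}$. The extension $E/K$ is separable of finite transcendence degree, so it has a finite relative $p$-basis. Hence $s=[E:E']$ is finite. Use a basis of $E/E'$ to identify $J=E\otimes_{E'}\mathbb U$ with $\mathbb U^s$.

Both $E$ and $E'$ are $n$-split for every $n$. By (2), a basis of $E_{(n)}/E'_{(n)}$ is also a basis of $E/E'$. Therefore
$$J_n=E_{(n)}\otimes_{E'_{(n)}}\mathbb U^{p^n}$$
is a $\mathbb U^{p^n}$-form of $J$. It is $M$-definable, and $J_{n+1}\subseteq J_n$.

The fields $FE$ and $FE'$ are $n$-split over $F$. In the same way they give a $\mathbb U^{p^n}$-form of $FE\otimes_{FE'}\mathbb U$. The map in Lemma 4.1 sends $J_n$ into this form. So its kernel $I_m$ is spanned by $I_m\cap J_n$, for every $n$.

For each $n$, the invertible matrices whose columns lie in $J_n$ form a nonempty $M$-definable set. These sets decrease with $n$. By $\aleph_1$-saturation, some $A\in\mathrm{GL}_s(M)$ lies in all of them.

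The subspace $A^{-1}I_m$ is then defined over every $\mathbb U^{p^n}$. Its reduced echelon basis therefore has entries in $k$. So $I_m$ is defined over $Mk$, and Lemma 4.1 gives
$$\operatorname{Def}(E/F)\subseteq Mk.$$

Let $F_1=\operatorname{dcl}(\operatorname{Def}(E/F))$. As $L/E$ is algebraic, $LF_1$ and $F$ are algebraically independent over $F_1$. Both $LF_1$ and $LF$ are closed by Lemma 2.4(a). Hence $x\downarrow_{F_1}F$, and
$$\operatorname{Cb}(x/F)\subseteq\operatorname{acl}^{\rm eq}(F_1)\subseteq\operatorname{acl}^{\rm eq}(M\cup k).\qquad∎$$

## 5. Minimal groups

**Proposition 5.1.** *Let $G$ be a connected commutative group of $U$-rank one, type-definable in $\mathbb U^{\rm eq}$ over a model $K$. For generic $g$, put $L_g=\operatorname{dcl}^{\rm eq}(Kg)\cap\mathbb U$. Then $L_g\subseteq KC$.*

The first step is a group chunk argument of a standard kind; compare [BD] and [Ba]. We give the details because we need a rational group law.

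*Proof.* By Lemma 3.4, $g$ is definable over $L_g$. For independent generics $g,h$, Fact 2.2(c) therefore gives $L_{g+h}\subseteq L_gL_h$.

Write elements of $L_g$ as $f(g)$, with $f$ a $K$-definable function. Each $\gamma\in G(K)$ induces a differential $K$-automorphism $f(g)\mapsto f(g+\gamma)$ of $L_g$.

Below, $K_0\prec K$ denotes a countable elementary substructure over which $G$ and the functions under discussion are defined. By saturation, $G(K)$ contains generics over $K_0$, and every element of $G(K)$ is a sum of two of them. For such a generic $\gamma$ we have $g\downarrow_{K_0}g+\gamma$. So an element of $L_g$ fixed by all translations lies in $K$.

Fix $f(g)\in L_g$. We show that $f(g)\in KC$.

*Step 1: $f$ factors through an algebraic group.* Write $f(g+h)$ as a rational function over $K$ of tuples $x(g)$ from $L_g$ and $y(h)$ from $L_h$. Then $f(g+\gamma)\in K(x(g))$ whenever $\gamma\in G(K)$ is generic over $K_0$.

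Apply the same argument to $x$, and write an arbitrary $\gamma$ as a sum of two generics. This shows that all translates of $f(g)$ lie in one finitely generated extension of $K$. They therefore generate a translation-invariant field $K(u(g))$, with $u$ a finite tuple.

Let $F\supseteq K$ be a model with $h\in F^{\rm eq}$ and $g\downarrow_KF$. For $\gamma$ generic over $K_0$, the equality $K(u(g+\gamma))=K(u(g))$ is witnessed by finitely many coefficients in $K$. Conjugate $\gamma$ to $h$ over $K_0$, sending these coefficients into $F$. By stationarity, $F(u(g+h))=F(u(g))$.

Since $L_gL_h$ and $F$ are linearly disjoint over $L_h$, we obtain $L_h(u(g+h))=L_h(u(g))$. Symmetrically, $L_g(u(g+h))=L_g(u(h))$. Linear disjointness of $L_g$ and $L_h$ gives
$$u(g+h)\in L_h(u(g))\cap L_g(u(h))=K(u(g),u(h)).$$
It also lets us descend the two preceding equalities to
$$K(u(g),u(h))=K(u(g+h),u(h))=K(u(g),u(g+h)).$$

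This rational law is associative and commutative. By Weil's theorem [We], after a birational change of $u$, the point $u(g)$ is generic in a connected commutative algebraic group $H$ over $K$, and $u(g+h)=u(g)+u(h)$. The formula $u(\gamma)=u(\gamma+g)-u(g)$, with $g$ generic over $K\gamma$, extends $u$ to a $K$-definable homomorphism $G\to H(\mathbb U)$.

*Step 2: the case $pG\ne0$.* Multiplication by $p$ has finite kernel on $G$, so $pg$ is generic. Multiplication by $p$ on $H$ has zero differential, so
$$f(pg)\in K(p\,u(g))\subseteq K\cdot K(u(g))^p\subseteq KC.$$
Since $pg$ and $g$ have the same type over $K$, also $f(g)\in KC$.

*Step 3: the case $pG=0$.* Now $H$ is killed by $p$, so it is affine by Chevalley's theorem. A smooth commutative affine $K$-group killed by $p$ embeds over $K$ in a vector group [CGP, Lemma B.1.10]. Hence $K(u(g))$ is generated by elements $v$ that every translation changes by an element of $K$.

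For such $v$, all the forms $dv^{(i)}\in\Omega_{L_g/K}$ are translation-invariant. By Lemma 3.2(b), there is a least $n$ with a relation
$$dv^{(n)}=\sum_{i<n}f_i\,dv^{(i)},\qquad f_i\in L_g.$$
The $f_i$ are unique, hence translation-invariant, hence in $K$. So $v^{(n)}-\sum_{i<n} f_iv^{(i)}$ has zero differential and lies in $KL_g^p$. Lemma 2.3(c) gives $v\in KL_g^p$. Thus $f(g)\in KC$. ∎

## 6. Proofs of Theorems B and C

The following standard observation holds in any stable theory.

**Lemma 6.1.** *Let $q$ be a minimal type over a model $K$ that is not locally modular. There are models $F,M\supseteq K$, a pair $z$ in $M$ of realizations of $q$, and a realization $a$ of $q$ outside $M$, such that*
$$U(z/F)=1\qquad\text{and}\qquad a\in\operatorname{acl}^{\rm eq}(M\cup\operatorname{Cb}(z/F)).$$

*Proof.* Local modularity is equivalent to linearity [P, Chapter 2]. So there are a pair $z$ and a model $F$ with $U(z/F)=1$ and $U(\operatorname{Cb}(z/F)/K)\ge2$. By the Lascar equalities, some $c\in\operatorname{Cb}(z/F)$ is not algebraic over $Kz$.

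This $c$ is definable from a Morley sequence in $\operatorname{tp}(z/F)$, hence from realizations $a_1,\dots,a_n$ of $q$. Let $i$ be least such that $c$ forks with $a_1,\dots,a_i$ over $Kz$. Then $a=a_i$ is algebraic over $Kza_{<i}c$ but not over $Kza_{<i}$. Choose a model $M\supseteq Kza_{<i}$ not containing $a$. ∎

**The dichotomy for relatively perfect types.** In any of our theories, let $q$ be thin, relatively perfect, minimal and not locally modular. Take $z,F,M,a$ as in Lemma 6.1. By Lemma 2.4(a), $\operatorname{tp}(z/K)$ is thin and relatively perfect. Section 4.2 gives $a\in\operatorname{acl}(M\cup k)$. As $a$ is outside $M$, the type $q$ is nonorthogonal to $k$.

In $\mathrm{SCF}_{p,e}$, every minimal type over a model $K$ is relatively perfect. Indeed, for finite $e$ we have $\mathbb U=K\mathbb U^p$. For infinite $e$, an element outside $K\mathbb U^p$ realizes the generic type, which is not ranked. This completes the proof of Theorem C. ∎

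**Proof of B(1).** We show that a nontrivial $q$ is relatively perfect.

Suppose first that $q$ is not locally modular. Take $z,F,M,a$ as in Lemma 6.1, and put $F_0=\operatorname{Def}(\operatorname{dcl}(Kz)/F)$. By Proposition 4.2 and Lemma 3.2(a), the field $MF_0$ is closed and lies in $MC$. Also $\operatorname{Cb}(z/F)\subseteq\operatorname{acl}^{\rm eq}(F_0)$, so $a\in\operatorname{acl}(MF_0)$. Lemma 2.4(d) applies.

Suppose next that $q$ is locally modular and nontrivial. By a theorem of Hrushovski [P, Chapter 5, §1], $q$ is nonorthogonal to the generic type of a type-definable connected commutative group of $U$-rank one. Over a larger model, a generic realization of $q$ is then interalgebraic with a generic element of this group. Apply Proposition 5.1 and Lemma 2.4(d). ∎

**Proof of B(2).** Let $a_1,\dots,a_n$ realize $q$ and let $F\supseteq K$ be a model. The compositum $N$ of $F$ and the fields $\operatorname{dcl}(Ka_i)$ satisfies $N=FN^p$.

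Let $\alpha$ be a field automorphism of $\mathbb U$ over $F$. Both $N$ and $\alpha N$ are closed by Lemma 2.4(a). The map $\alpha$ commutes with $\partial$ on $FN^p$, so $\alpha|_N$ is elementary in $\mathrm{DCF}_p$. Thus the field type of $(a_1,\dots,a_n)$ over $F$ determines its full type. Compactness finishes the proof. ∎

**Proof of B(3).** Trivial types are locally modular. So B(3) follows from B(1) and the dichotomy above. ∎

## 7. Proof of Theorem A

Let $X$ be strongly minimal over a model $K$, with generic type $q$. By Lemma 3.4, after removing finitely many points and applying a definable bijection, $X$ is real. By Lemma 3.3 and Theorem B(1), **$q$ is trivial**.

The remaining task is to show that $q$ has only finitely many correspondences with itself.

### 7.1 Setup

By Lemma 3.3, we may replace $a\models q$ by an interdefinable tuple and assume that $K(a)$ is closed. Put
$$n=\operatorname{trdeg}(K(a)/K),\qquad L=K(a)^{\rm sep},\qquad B=KL^p.$$
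Then $L=\operatorname{acl}(Ka)=B(a)$.

Let $\mathfrak s$ be the set of $K$-derivations of $L$ that commute with $\partial$. These are the horizontal elements of the $n$-dimensional module $\operatorname{Der}_K(L)$. So $\mathfrak s$ has dimension at most $n$ over the constants $L^p$.

We can therefore choose a finite tuple $t$ from $K$, generating a differential field $K_0$, such that:

- (i) $K_0(a)$ and $K$ are linearly disjoint over $K_0$;
- (ii) the entries of $a'$ lie in $\mathbb F_p(t,a)$;
- (iii) the entries of $\sigma(a)$ lie in $K_0L^p(a)$ for every $\sigma\in\mathfrak s$.

The field $K_0$ need not be closed. Every realization $b$ of $q$ in $L$ is the image of $a$ under a differential $K$-automorphism of $L$. So (i)–(iii) also hold for $b$.

For $S\subseteq\mathbb U$, let $\Omega(S)$ be the $\mathbb U$-span of $dS$ in $\Omega_{\mathbb U/\mathbb F_p}$. For a tuple $\bar a$ of realizations of $q$, define
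$$\rho(\bar a)=\dim_{\mathbb U}\ \Omega(K_0\bar a)/\Omega(K_0).$$
We will use the inclusion $\mathbb U\otimes_L\Omega_{L/K_0}\subseteq\Omega_{\mathbb U/K_0}$, which holds because $\mathbb U/L$ is separable.

### 7.2 Two properties of $\rho$

**Lemma 7.1.** *For each $s$, the function $\rho$ is relatively $K$-definable on $s$-tuples of realizations of $q$.*

*Proof.* Put $T_j=\Omega(t,t',\dots,t^{(j)})$, so that $\Omega(K_0)=\bigcup_jT_j$. The derivation induces $\mathbb U$-linear surjections
$$T_j/T_{j-1}\to T_{j+1}/T_j.$$
These spaces are finite-dimensional. So there is $m$ such that the maps are bijective for all $j>m$.

Let $V=\Omega(\bar a)+T_m$ and $W=V\cap\Omega(K_0)$. By (ii), $\partial V\subseteq V+T_{m+1}$. Hence $\partial W\subseteq W+T_{m+1}$.

Suppose $W\ne T_m$. Take the least $j>m$ with $W\subseteq T_j$, and choose $\omega\in W\setminus T_{j-1}$. Then $\partial\omega\notin T_j$ by the choice of $m$. But $\partial\omega\in W+T_{m+1}\subseteq T_j$, a contradiction.

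So $W=T_m$, and
$$p^{\rho(\bar a)}=[C(\bar a,t,\dots,t^{(m)}):C(t,\dots,t^{(m)})].$$
This degree is a definable function of $\bar a$. ∎

**Lemma 7.2.** *Let $b$ be a realization of $q$ in $L$. If $(a_1,b_1)$ and $(a_2,b_2)$ realize $\operatorname{tp}(a,b/K)$, then $\rho(a_1,b_1,a_2,b_2)<4n$.*

*Proof.* Put $P=\Omega_{K/K_0}$. By (i) and (ii), there are two decompositions into $L[\partial]$-modules,
$$\Omega_{L/K_0}=(L\otimes_KP)\oplus L\,da=(L\otimes_KP)\oplus L\,db.$$
Here $L\,da$ is the span of the differentials of the entries of $a$. It has dimension $n$, as does $L\,db$.

Let $\pi_a,\pi_b$ be the two projections onto $L\otimes_KP$. Their difference induces an $L[\partial]$-linear map
$$\kappa=\pi_a-\pi_b:\Omega_{L/K}\longrightarrow L\otimes_KP.$$
If $\kappa$ is not injective, then $L\,da\cap L\,db\ne0$. So $\rho(a,b)<2n$, and the lemma follows by subadditivity.

Assume that $\kappa$ is injective. We will show that its image is spanned by $n$ elements of $P$.

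*Step 1: the components of $\kappa$.* The image of $\kappa$ is a finite-dimensional submodule of $L\otimes_KP_1$, for some finitely generated submodule $P_1\subseteq P$. A free $L[\partial]$-module has no nonzero finite-dimensional submodule. By Lemma 2.3, we may therefore take $P_1$ finite-dimensional, with horizontal basis $\eta_1,\dots,\eta_s$. Write
$$\kappa(du)=\sum_j\sigma_j(u)\,\eta_j.$$
Then each $\sigma_j$ lies in $\mathfrak s$. As $\kappa$ is injective, the common kernel of the $\sigma_j$ is $B$. Let $\mathfrak h\subseteq\mathfrak s$ be their $K^p$-span.

*Step 2: $\mathfrak h$ is commutative and closed under $p$-th powers.* A $K[\partial]$-linear map $\theta:P\to K$ is the same as a $K_0$-derivation of $K$ commuting with $\partial$. Let $\theta_a$ and $\theta_b$ be its unique extensions to $L$ that kill $a$ and $b$ respectively. Explicitly, $\theta_a=(1\otimes\theta)\circ\pi_a\circ d$. Thus
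$$\theta_a-\theta_b=\sum_j\theta(\eta_j)\,\sigma_j.$$
Since the module $K$ is injective, the values $\theta(\eta_j)\in K^p$ can be prescribed arbitrarily. So $\mathfrak h$ is exactly the set of differences $\theta_a-\theta_b$.

For $\sigma\in\mathfrak s$, the derivation $[\theta_a,\sigma]$ kills $K$. It kills $a$ by (iii), so it is zero. Likewise $[\theta_b,\sigma]=0$. Hence $\mathfrak h$ is commutative. Also $\theta_b$ commutes with $\theta_a-\theta_b\in\mathfrak s$, so
$$(\theta_a-\theta_b)^p=(\theta^p)_a-(\theta^p)_b\in\mathfrak h.$$

It follows that the $\sigma_j$ generate a finite-dimensional commutative $K$-algebra of operators on $L$. Since $K$ is separably closed, for a large power $Q$ of $p$ the derivations $\sigma_j^Q$ are simultaneously diagonalizable, with eigenvalues in $K$.

*Step 3: the common kernel $B_1$ of the $\sigma_j^Q$ is $B$.* The $\sigma_j$ act on $B_1/B$ as commuting nilpotent operators. If $B_1\ne B$, there is therefore $y\in B_1\setminus B$ with $\sigma_jy\in B$ for all $j$.

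Elements of $B$ are $K$-linear combinations of constants. So some nonzero $D\in K[\partial]$ kills all the $\sigma_jy$. Then $\sigma_j(Dy)=0$ for all $j$, so $Dy\in B$. Lemma 2.3(c) gives $y\in B$, a contradiction.

*Step 4: conclusion.* Common eigenvectors of the $\sigma_j^Q$ span $L$ over $K$. Choose such eigenvectors $e_1,\dots,e_n$ whose differentials form a basis of $\Omega_{L/K}$.

The element $\sigma_je_i$ lies in the same common eigenspace as $e_i$. So $u_{ij}=\sigma_j(e_i)/e_i$ lies in $B_1=B$. It follows that $\sigma_j^Qe_i=u_{ij}^Qe_i$. Thus $u_{ij}^Q\in K$, and hence $u_{ij}\in K$.

The image of $\kappa$ is therefore spanned by the $n$ elements
$$\kappa(de_i/e_i)=\sum_ju_{ij}\,\eta_j\in P.$$
Lift them to $\omega_1,\dots,\omega_n\in\Omega_{K/\mathbb F_p}$. Since $\pi_a(db)=\kappa(db)$, we get
$$\Omega(b)\subseteq\Omega(K_0a)+\sum_{i=1}^n\mathbb U\,\omega_i.$$
The $\omega_i$ are fixed by automorphisms over $K$. So the same inclusion holds for both pairs $(a_1,b_1)$ and $(a_2,b_2)$, with the same $\omega_i$. Hence $\rho(a_1,b_1,a_2,b_2)\le3n$. ∎

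### 7.3 End of the proof

Suppose there are infinitely many distinct types $r_1,r_2,\dots$ over $K$ of dependent pairs of realizations of $q$. Let $(a_1,b_1,a_2,b_2)$ realize the limit of the types $r_j\otimes r_j$ along a nonprincipal ultrafilter. By Lemmas 7.1 and 7.2,
$$\rho(a_1,b_1,a_2,b_2)<4n.$$

Each of $a_1,b_1$ is independent from each of $a_2,b_2$ over $K$, since these pairs have type $q\otimes q$ at every stage. A formula $\varphi(x,y)$ over $K$ with $\varphi(a,\mathbb U)$ finite belongs to only finitely many $r_j$. So also $a_i\downarrow_Kb_i$ for $i=1,2$.

By triviality, the four realizations are independent. They generate a closed field of transcendence degree $4n$ over $K$. Their differentials therefore span a space of dimension $4n$ even modulo $\Omega(K)$. This is a contradiction.

Hence $\operatorname{acl}(Ka)$ contains only finitely many realizations of $q$, and interalgebraicity over $K$ is relatively definable on $q$. By compactness, it extends to a $K$-definable equivalence relation with finite classes on a cofinite subset of $X$. Let $Y$ be the quotient.

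Distinct generic elements of $Y$ are pairwise independent, hence independent. So the type over $K$ of a tuple from $Y$ is determined by the equalities among its entries and with elements of $Y(K)$. By compactness, every $K$-definable subset of a power of $Y$ is definable from equality and parameters. By stable embeddedness, every definable subset of a power of $Y$ is a fibre of such a set. This proves Theorem A. ∎

*Proof of the Corollary.* An infinite group of finite Morley rank contains an indecomposable strongly minimal set $X$ through the identity. By Zilber's indecomposability theorem, $X$ generates an infinite connected definable subgroup in finitely many steps.

Over a model, each element of this subgroup is interalgebraic with a tuple from $X$. For independent generics $g,h$, the elements $g,h,gh$ are pairwise independent but dependent. This contradicts the triviality of $X$. ∎

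## 8. Examples

We use one elementary observation. An endomorphism of a vector space over a field $F_0$ acquires no eigenvalue $c$ transcendental over $F_0$ after extension of scalars. Indeed, the endomorphism minus $c$ is injective over $F_0[c]$, by comparing degrees in $c$, and injectivity survives flat base change.

**Proposition 8.1.** *Let $0\ne f\in\overline{\mathbb F}_p(x)$ and $v=f\,d/dx$. Write $v^p=cv$ with $c\in\overline{\mathbb F}_p(x)$. The equation $x'=f(x)$ is strongly minimal if and only if $c\notin\overline{\mathbb F}_p$.*

*Proof.* Let $F$ be a model. A solution outside $F$ generates the rational function field $F(x)$ with derivation $\partial=\delta+v$. Here $\delta$ differentiates coefficients, and it commutes with $v$.

Suppose $c\notin\overline{\mathbb F}_p$. A constant $u$ of $F(x)=F\otimes_{F^p}F^p(x)$ is killed by
$$\partial^p-c\partial=(\delta^{p-1}-c)\,\delta.$$
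By the observation, $\delta u=0$. So also $vu=0$, and $u\in F^p(x^p)$. Thus $F(x)$ is closed. The equation has a unique nonalgebraic type over every model, so it is strongly minimal.

Suppose $c\in\overline{\mathbb F}_p$. Then $x^{(p)}=cx'$ while $x\notin F(x^p)$. By Lemma 2.3(c), $F(x)$ is not closed. By Lemma 3.1(b), some solution is not ranked. ∎

**Proposition 8.2.** *For every $n\ge1$, the system*
$$x_i'=x_i\,x_{i+1}^p,\qquad x_i\ne0,\qquad x_i/x_j\notin\mathbb F_p\ \ (i\ne j),$$
*with indices in $\mathbb Z/n$, defines a strongly minimal set whose generic solution has transcendence degree $n$.*

*Proof.* Let $F$ be a model and $x\notin F^n$ a solution. Such solutions exist by Fact 2.1. Put
$$\Lambda=\Bigl\{m\in\mathbb F_p^n:\sum_i m_ix_{i+1}\in F\Bigr\},\qquad s=n-\dim\Lambda.$$
Each monomial $x^m$, with $0\le m_i<p$, is an eigenvector of $\partial$ with eigenvalue $\lambda_m=(\sum_i m_ix_{i+1})^p\in C$.

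Take a minimal linear relation $\sum_m u_mx^m=0$ over $FC$, normalized so that $u_l=1$ for some $l$. Differentiating gives $u_m'=(\lambda_l-\lambda_m)u_m$. By the observation, applied to $F\otimes_{F^p}C$, all exponents in the relation lie in one coset of $\Lambda$. So monomials from distinct cosets are linearly independent, and $[FC(x):FC]\ge p^s$.

On the other hand, there is a subtuple $y$ of $x$ of length $s$ such that every $x_i$ lies in $F+\sum_j\mathbb F_p\,y_j$. So equality holds, and $y$ is $p$-independent over $F$ in $\mathbb U$. Hence $F(x)=F(y)$ is closed and purely transcendental over $F$.

Equality also forces $x^m\in FC$ for $m\in\Lambda$. Therefore
$$\sum_i m_i\,dx_i/x_i=0\quad\text{in }\Omega_{F(y)/F}.$$
The $x_i$ outside $F$ are affine forms in $y$. They are pairwise nonproportional, since a constant ratio would lie in $\mathbb F_p$. Comparing poles shows that $m_i\ne0$ implies $x_i\in F$.

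If $x_i\in F$, then the $(i-1)$-th standard basis vector lies in $\Lambda$, so $x_{i-1}\in F$. Since $x\notin F^n$, we conclude that $\Lambda=0$. Thus $x$ is algebraically independent over $F$ and $F(x)$ is closed. This determines $\operatorname{tp}(x/F)$. ∎

## References

- [Ba] C. Bartnick, *Embedding stable groups into algebraic groups*, arXiv:2510.24504.
- [BBP] F. Benoist, E. Bouscaren, A. Pillay, *On function field Mordell–Lang and Manin–Mumford*, J. Math. Log. 16 (2016); arXiv:1404.6710.
- [BD] E. Bouscaren, F. Delon, *Groups definable in separably closed fields*, Trans. Amer. Math. Soc. 354 (2002).
- [CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge University Press, 2015.
- [D] F. Delon, *Separably closed fields*, in Model Theory and Algebraic Geometry, Lecture Notes in Math. 1696, Springer, 1998.
- [FS] J. Freitag, T. Scanlon, *Strong minimality and the $j$-function*, J. Eur. Math. Soc. 20 (2018).
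- [H] E. Hrushovski, *The Mordell–Lang conjecture for function fields*, J. Amer. Math. Soc. 9 (1996).
- [HS] E. Hrushovski, Ž. Sokolović, *Minimal subsets of differentially closed fields*, unpublished manuscript.
- [HZ] E. Hrushovski, B. Zilber, *Zariski geometries*, J. Amer. Math. Soc. 9 (1996).
- [KLM] P. Kowalski, O. León Sánchez, A. Martin-Pizarro, *Forking independence in differentially closed fields of positive characteristic*, arXiv:2511.04911.
- [Ko] E. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.
- [P] A. Pillay, *Geometric Stability Theory*, Oxford University Press, 1996.
- [PZ] A. Pillay, M. Ziegler, *Jet spaces of varieties over differential and difference fields*, Selecta Math. 9 (2003).
- [Sh] S. Shelah, *Differentially closed fields*, Israel J. Math. 16 (1973).
- [Sr] G. Srour, *The independence relation in separably closed fields*, J. Symbolic Logic 51 (1986).
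- [We] A. Weil, *On algebraic groups of transformations*, Amer. J. Math. 77 (1955).
- [Wo] C. Wood, *The model theory of differential fields revisited*, Israel J. Math. 25 (1976).
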